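\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\A}{\mathbb{A}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Nr}{\operatorname{Nr}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title[Jacquet's conjecture for cubic algebras]
{A simpler proof of Jacquet's conjecture for cubic algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Harris and Kudla, and for a general cubic algebra Prasad and
Schulze-Pillot, proved that the central value of a triple product
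$L$-function is non-zero exactly when a period on some quaternion algebra
is non-zero. We give a simpler proof of the general statement. It does not
use the regularised Siegel--Weil formula, the decomposition of degenerate
principal series, disconnected groups, or multiplicity one for trilinear
forms. Instead we compare Fourier coefficients directly, for Schwartz
functions which at one place are supported on triples of vectors with
non-singular Gram matrix.
\end{abstract}
\maketitle

\section{Introduction}

Fix a number field $F$, with ad\`ele ring $\A$, and a product $E$ of field
extensions of $F$ of total degree three. Let $\Pi$ be an irreducible
cuspidal automorphic representation of $GL_2(\A_E)$. Attached to $\Pi$ is
the twisted tensor $L$-function $L_3(s,\Pi)$, of degree eight, which for
$E=F^3$ is the triple product $L$-function. We include the factors at all
places. They can be defined through the Weil--Deligne group, by the
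Langlands--Shahidi method, or by zeta integrals. The three definitions are
now known to agree \cite{HL,Chen}, and all we use about the bad factors is
that they are finite and non-zero at $s=\frac12$.

For a quaternion algebra $D$ over $F$, split or not, put $D_E=D\otimes_FE$,
and write $\Pi^{D_E}$ for the Jacquet--Langlands transfer of $\Pi$ to
$D^\times(\A_E)$ when there is one. The following theorem was conjectured
by Jacquet for $E=F^3$ and proved in that case by Harris and Kudla
\cite{HK1,HK2}. For general $E$ it is due to Prasad and Schulze-Pillot
\cite[Theorem 1.1]{PS}. Our purpose is to simplify its proof.

\begin{theorem}\label{main}
Suppose that $\A^\times$ acts trivially on $\Pi$. Then
$L_3(\frac12,\Pi)\neq0$ if and only if, for some quaternion algebra $D$
over $F$, the representation $\Pi^{D_E}$ exists and contains a form $f'$
with
$$I(f')=\int_{\A^\times D^\times(F)\backslash D^\times(\A)}f'(y)\,dy\neq0 .$$
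\end{theorem}

The method of Harris and Kudla starts from the integral of a form in $\Pi$
against an Eisenstein series on $GSp_6$ \cite{Garrett,PSR}. It writes the
central value of this series as a sum of theta integrals, exchanges the
integrations, and applies a theorem of Shimizu. Both \cite{PS} and
Ichino's refinement \cite{Ichino} follow this plan, and so shall we. (A
relative trace formula for the orthogonal Gan--Gross--Prasad problem, which
includes the case $E=F^3$, is proposed in \cite{MW}, but its smooth
transfer is left there as a conjecture.)

The heavy step is the passage to theta integrals. It rests on the
regularised Siegel--Weil formula of Kudla and Rallis \cite{KR3}, extended
to all number fields in the appendix to \cite{HK2}. That formula needs the
decomposition of degenerate principal series into irreducibles, and
theorems on invariant distributions, at $p$-adic, real and complex places.
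Afterwards one must carry the regularising operator through the exchange
of integrations, and descend from $GO(4)$ to $GSO(4)$ by the uniqueness of
trilinear forms; see \cite[\S\S2--3]{PS}.

We use none of this. Suppose that at one finite place the Schwartz
function is supported where the Gram matrix is non-singular. Then neither
the Eisenstein series nor the theta series has singular Fourier
coefficients, and the other coefficients match by Fourier inversion.
Convergence of the theta integral follows from positivity, even for
$D=M_2(F)$. The group that appears is $SO(4)$, because it acts simply
transitively on triples with a given non-singular Gram matrix. Finally, an
average over $Sp_6(\cO_v)$ at one unramified place shows that the condition
on the support costs nothing. The argument is the same for all $F$, $E$
and $D$. Beyond the basic theory of quadratic forms and the Weil
representation, it quotes only the four results (A)--(D) of Section~2, all
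of which the earlier proofs use as well.

The identity so obtained is in substance a case of the formula of Kudla
and Rallis; what we contribute is a short route to it which suffices for
Theorem~\ref{main}. The devices have their own history. Positivity was used
in this subject by Weil \cite{Weil}, and non-singular coefficients are
compared in \cite{KR3}. Conditions on the support at auxiliary places,
combined with the density of rational points, are used by Yuan, Zhang and
Zhang \cite{YZZ1,YZZ2} to remove singular terms. Our average plays the part
of the regularising operator of Tan \cite{Tan}, although it never has to be
computed, and it relies on a lemma of Howe \cite{Howe}, whose proof we
include in the case needed.

We do not reprove Ichino's exact formula for $|I(f')|^2$, which requires a
further local identity, nor the local theorem on epsilon factors which is
deduced from Theorem~\ref{main} in \cite{PS}.

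\section{Proof of Jacquet's conjecture}

We may take $\Pi$ unitary: the twist which achieves this is trivial on
$\A^\times$, and changes neither $L_3$ nor the periods. Fix a non-trivial
character $\psi$ of $\A/F$, and use $\psi\circ\tr$ on $\A_E$. Vector spaces
carry self-dual measures.

Give $E^2$ the symplectic form
$\langle(x,y),(x',y')\rangle=\tr(xy'-x'y)$, and identify it with $F^6$ by
a basis of $E$ and the dual basis. Then
$$\G=\{g\in GL_2(E)\mid\det g\in F^\times\}$$
becomes an algebraic subgroup of $G=GSp_6$, acting on the right. Put
$G_1=Sp_6$, and let $\nu$ denote similitude factors. Let $X$ be the space
of symmetric $3\times3$ matrices, $X'$ the set of non-singular ones, and
$$m(a)=\mat{a}{0}{0}{{}^ta^{-1}},\quad n(b)=\mat1b01,\quad
d(\nu)=\mat100\nu,\quad w=\mat01{-1}0 .$$
The first three kinds of element generate the Siegel parabolic $P$. Locally
or globally, $\Ind(s)$ is the space of smooth functions on $G$ with
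$$\Phi(d(\nu)n(b)m(a)g)=|\nu|^{-3s-3}|\det a|^{2s+2}\Phi(g),$$
and $r$ is right translation. Let $K=\prod K_v$ be a maximal compact
subgroup of $G_1(\A)$, with $K_v=Sp_6(\cO_v)$ for finite $v$. For
$\Phi\in\Ind(0)$, let $\Phi_s\in\Ind(s)$ be the function equal to $\Phi$
on $K$.

For a quaternion algebra $D$, local or global, let $V$ be $D$ with the
reduced norm $\Nr$ as quadratic form. Put $H_1=SO(V)$ and
$H=GSO(V)=(D^\times\times D^\times)/\mathbb G_m$, acting by
$x\mapsto y_1xy_2^{-1}$. Let $Q(x)\in X$ be the Gram matrix of $x\in V^3$,
with diagonal entries $\Nr(x_i)$. The Weil representation $\omega$ of
$$R=\{(h,g)\in H\times G\mid\nu(h)=\nu(g)\}$$
on the Schwartz space $\cS(V^3)$ is given by (cf.\ \cite[\S3]{HK2})
\begin{align*}
\omega(m(a))\varphi(x)&=|\det a|^2\varphi(xa),&
\omega(n(b))\varphi(x)&=\psi(\tr bQ(x))\varphi(x),\\
\omega(w)\varphi&=\epsilon\,\widehat\varphi,&
\omega(h,d(\nu))\varphi(x)&=|\nu|^{-3}\varphi(h^{-1}x).
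\end{align*}
Locally $\epsilon=1$ if $D$ is split and $\epsilon=-1$ if not; globally
$\epsilon=1$. Let $\Phi_\varphi\in\Ind(0)$ be the function equal to
$\omega(g)\varphi(0)$ on $G_1$. The formulas give
\begin{equation}\label{equiv}
\Phi_{\omega(h,g)\varphi}=r(g)\Phi_\varphi .
\end{equation}
The theta series
$\theta(h,g;\varphi)=\sum_{x\in V(F)^3}\omega(h,g)\varphi(x)$ is left
invariant under $R(F)$ and under the diagonal scalars $\A^\times$.

At a finite place with $D_v=M_2(F_v)$, let $\varphi_v^0$ be the
characteristic function of $M_2(\cO_v)^3$. At an archimedean place let
$\varphi_v^0$ be a Gaussian, chosen compatibly with the maximal compact
subgroups of all our groups. Global data are always finite under these
subgroups, and the archimedean components of a global $\varphi$ are
polynomial multiples of $\varphi_v^0$. Such multiples are dense in
$\cS(V_v^3)$.

Here are the results that we quote.

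\medskip\noindent
{\bf (A) Eisenstein series} \cite{Langlands,KR1,Shimura}. The series
$\cE(g,s,\Phi)=\sum_{P(F)\backslash G(F)}\Phi_s(\gamma g)$ continues
meromorphically and is holomorphic at $s=0$. Its value $\cE(g,\Phi)$ there
is an automorphic form, and $\Phi\mapsto\cE(\cdot,\Phi)$ commutes with
$G(\A_f)$. For $T\in X'(F)$, factorisable $\Phi$ and large $\re s$, the
$T$-th Fourier coefficient of $\cE(g,s,\Phi)$ is the product of the
integrals
\begin{equation}\label{whit}
\int_{X(F_v)}\Phi_{v,s}(wn(b)g_v)\,\psi(-\tr Tb)\,db,
\end{equation}
almost all of which equal $(1-q_v^{-2s-2})(1-q_v^{-4s-2})$.

\medskip\noindent
{\bf (B) The integral representation} \cite[Theorems 2.1 and 3.1]{PSR}.
The Lagrangian $Y=\{(x,y)\in E^2\mid x\in F,\ \tr y=0\}$ has an open
$\G$-orbit. Its stabiliser $B_0$ is generated by the $\diag(a,a')$ with
$a,a'\in F^\times$ and by $N_0=\{\mat1x01\mid\tr x=0\}$. Choose
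$\delta\in G_1(F)$ with $(0\oplus E)\delta=Y$. Let $f\in\Pi$ have Whittaker
function $\prod W_v$, let $\Phi=\otimes\Phi_v$, and put
\begin{align*}
Z(s,f,\Phi)&=\int_{\A^\times\G(F)\backslash\G(\A)}\cE(g,s,\Phi)f(g)\,dg,\\
Z_v(s,W_v,\Phi_v)&=\int_{F_v^\times N_0(F_v)\backslash\G(F_v)}
\Phi_{v,s}(\delta g)W_v(g)\,dg .
\end{align*}
There is a finite set $S_0$ of places, independent of $f$ and $\Phi$, such
that if $W_v$ and $\Phi_v$ are the normalised spherical vectors outside a
finite set $S\supset S_0$, then
\begin{equation}\label{euler}
Z(s,f,\Phi)=\frac{L_3^S(s+\frac12,\Pi)}{\zeta^S(2s+2)\,\zeta^S(4s+2)}
\prod_{v\in S}Z_v(s,W_v,\Phi_v).
\end{equation}

\medskip\noindent
{\bf (C) A bound towards the Ramanujan conjecture} \cite{KS,BB}. There is
$\lambda$ with $0<\lambda<\frac16$ such that each local component of $\Pi$
is tempered or a complementary series of exponent less than $\lambda$.

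The eight-dimensional parameter of $\Pi_v$ is therefore a sum of tempered
parameters twisted by $|\cdot|^e$ with $|e|<3\lambda<\frac12$. So its
$L$-factor is finite and non-zero at $\frac12$, and we may replace $L_3$ by
any $L_3^S$ in Theorem~\ref{main}.

\medskip\noindent
{\bf (D) Shimizu's theorem} \cite{Shimizu}, \cite[\S II.1]{Wald}; see also
\cite[Proposition 5.2]{HK2}. We apply it to each field factor of $E$. The
basis of $E$ identifies $V^3$ with $D_E$. The Weil representation over $E$
then defines $\theta(h,g;\varphi)$ for $h\in D^\times(\A_E)^2$ and
$g\in GL_2(\A_E)$ with $\nu(h)=\det g$, in agreement with the definition
above where both apply. As $\varphi$ and $f\in\Pi$ vary, the functions
$$\theta(\varphi,f)(h)=\int_{SL_2(E)\backslash SL_2(\A_E)}
\theta(h,g_1g;\varphi)f(g_1g)\,dg_1$$
span $\Pi^{D_E}\otimes\overline{\Pi^{D_E}}$ if $\Pi^{D_E}$ exists, and they
vanish otherwise.

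\medskip
Let $u$ be a finite place. Call a function in $\cS(V_u^3)$ \emph{regular}
if its support lies in $Q^{-1}(X')$, and \emph{good} if it is a finite sum
of $G_1(F_u)$-translates of regular functions. The operators
$\omega(h,d(\nu))$ preserve regularity and normalise $\omega(G_1(F_u))$, so
the good functions are stable under $R(F_u)$. The next three statements are
proved in Sections 4 and~5.

\begin{theorem}\label{sw}
For each $v$ let $D_v$ be a quaternion algebra over $F_v$, split for almost
all $v$. Let $\varphi=\otimes\varphi_v$, with $\varphi_v=\varphi_v^0$ for
almost all $v$, and suppose that $\varphi_u$ is good for some finite $u$.

{\rm(i)} If the $D_v$ are not the completions of a quaternion algebra over
$F$, then $\cE(\cdot,\Phi_\varphi)=0$.

{\rm(ii)} If they are, then for a suitable Haar measure and all
$(h,g)\in R(\A)$,
$$\cE(g,\Phi_\varphi)=\int_{H_1(F)\backslash H_1(\A)}
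\theta(h_1h,g;\varphi)\,dh_1 .$$
The integral of $|\theta(h_1h,g;\varphi)|$ is finite, and is
$O(\|g_\infty\|^A)$ for some $A$ when the finite part of $g$ is fixed.
\end{theorem}

\begin{lemma}\label{average}
Let $u$ be a finite place of odd residue characteristic at which $D_u$ is
split and $\psi$ is unramified. There are finitely many $h_i\in H_1(F_u)$,
and $c_i\in\mathbb C$ with $\sum c_i=1$, such that
$\sum c_i\,\omega(h_i,1)\varphi_u^0$ is good.
\end{lemma}

\begin{lemma}\label{zeta}
Let $v$ be any place.

{\rm(i)} Every $Z_v(s,W_v,\Phi_v)$ converges absolutely and is holomorphic
for $\re s>3\lambda-\frac12$, in particular at $s=0$.

{\rm(ii)} There are $D_v$, $\varphi_v$ and $W_v$ with
$Z_v(0,W_v,\Phi_{\varphi_v})\neq0$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
Let $D$ be a quaternion algebra over $F$. We claim that there is $c>0$ such
that, for all $f\in\Pi$ and all factorisable $\varphi$,
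\begin{equation}\label{seesaw}
Z(0,f,\Phi_\varphi)=c\int_{(\A^\times D^\times(F)\backslash D^\times(\A))^2}
\theta(\varphi,f)(y_1,y_2)\,dy_1\,dy_2 .
\end{equation}
Choose $u$ as in Lemma~\ref{average} with $\varphi_u=\varphi_u^0$, and
replace $\varphi$ by $\sum c_i\,\omega(h_i,1)\varphi$. The left side does
not change, by \eqref{equiv}. Nor does the right side, since $h_i$ only
translates the cusp form $\theta(\varphi,f)$. So we may assume that
$\varphi_u$ is good.

Put $\bR=\{(h,g)\in R\mid g\in\G\}$ and consider
$$J=\int_{\A^\times\bR(F)\backslash\bR(\A)}\theta(h,g;\varphi)f(g)\,d(h,g).$$
The image of $\bR(\A)$ in $\G(\A)$ is the group $\G(\A)^+$ of elements with
positive determinant at the real places where $D$ ramifies. By the norm
theorem for $D$, the image of $\bR(F)$ is $\G(F)^+=\G(F)\cap\G(\A)^+$. Also
$\G(\A)=\G(F)\G(\A)^+$. Hence the domain of $J$ fibres over
$\A^\times\G(F)\backslash\G(\A)$, with fibre $H_1(F)\backslash H_1(\A)$.
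The integral of $|\theta|$ along the fibres is right invariant under an
open subgroup $U$ of $\G(\A_f)$, and $\G(F)^+\backslash\G(\A_f)/U$ is
finite, so it has moderate growth by Theorem~\ref{sw}(ii). As $f$ decreases
rapidly, $J$ converges absolutely, and the same theorem gives
$J=Z(0,f,\Phi_\varphi)$. The domain of $J$ also fibres over
$\A^\times H(F)\backslash H(\A)$, which is the domain in \eqref{seesaw},
with fibre $SL_2(E)\backslash SL_2(\A_E)$. Computing $J$ in this way proves
the claim.

Now choose $D_v,\varphi_v,W_v$ as in Lemma~\ref{zeta}(ii) for $v\in S_0$,
and split, unramified data elsewhere (enlarging $S_0$ if necessary). By
\eqref{euler}, $L_3(s,\Pi)$ is holomorphic at $\frac12$, and its value
there is a non-zero multiple of $Z(0,f,\Phi_\varphi)$. Suppose that this
value is not zero. By Theorem~\ref{sw}(i) the $D_v$ come from a global $D$.
By \eqref{seesaw} and (D), $\Pi^{D_E}$ exists, and
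$\theta(\varphi,f)=\sum_jf_j'\otimes\overline{f_j''}$ with
$\sum_jI(f_j')\overline{I(f_j'')}\neq0$. So some $I(f_j')$ is non-zero.

Conversely, let $f'\in\Pi^{D_E}$ have $I(f')\neq0$. By (D) we can write
$f'\otimes\overline{f'}=\sum_j\theta(\varphi_j,f_j)$ with factorisable
data, and \eqref{seesaw} gives
$$\sum_jZ(0,f_j,\Phi_{\varphi_j})=c\,|I(f')|^2\neq0 .$$
By \eqref{euler} and Lemma~\ref{zeta}(i), each term on the left is a
multiple of $L_3(\frac12,\Pi)$, which is therefore not zero.
\end{proof}

\section{Fourier transforms of local sections}

In this section everything is over a completion $k=F_v$, and $\varphi$ may
be any Schwartz function.

For $T\in X'$, the form $V_T=T\perp\langle\det T\rangle$ is the only
quaternary form of square discriminant which represents $T$. Thus
\begin{equation}\label{rep}
T\in Q(V^3)\iff V\simeq V_T .
\end{equation}
In that case $H_1$ acts simply transitively on $Q^{-1}(T)$, by Witt's
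theorem. Moreover $V_T$ is always a multiple of the norm form of a
quaternion algebra. These remarks hold over $F$ as well.

Put $O_T(\varphi)=\int_{H_1}\varphi(h^{-1}x)\,dh$ if $T=Q(x)\in X'$, and
$O_T(\varphi)=0$ if $T\notin Q(V^3)$. The entries of $h$ are polynomials in
$h^{-1}x$, so the integral converges, and it does so locally uniformly in
$a\in GL_3(k)$ when $x$ is replaced by $xa$. Since the orbits of $GL_3(k)$
on $X'$ are open, $O_T(\varphi)$ is continuous on $X'$.

The volume forms $dx$ on $V^3$ and $dT$ on $X$ are both multiplied by
$(\det a)^4$ under $a\in GL_3$, and $H_1\times GL_3$ is transitive on
$Q^{-1}(X')$ over the algebraic closure. Hence $dx/dT$ is given on all
fibres by one invariant form on $H_1$, and we can normalise $dh$ so that
$Q$ pushes $\varphi\,dx$ forward to $O_T(\varphi)\,dT$. For a global $D$
this form is defined over $F$, so the product of the local measures is a
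Haar measure on $H_1(\A)$. The formulas for $\omega$ now give
\begin{equation}\label{cell}
\Phi_\varphi(wn(b))=\epsilon\int_{V^3}\varphi(x)\psi(\tr bQ(x))\,dx
=\epsilon\int_XO_T(\varphi)\psi(\tr bT)\,dT .
\end{equation}

Let $\Psi\in\Ind(s)$ and $\sigma=\re s$. If $\xi_0\in\bigwedge^3k^6$ is the
wedge product of the last three basis vectors, the Iwasawa decomposition
gives
\begin{equation}\label{plucker}
|\Psi(g)|\ll\sup_K|\Psi|\cdot\|\xi_0g\|^{-2\sigma-2}\qquad(g\in G_1).
\end{equation}
Here the norm of a vector is the largest normalised absolute value of its
coordinates. In particular $b\mapsto\Psi(wn(b))$ is bounded if $\sigma>-1$.
Let $\widehat\Psi$ be its Fourier transform with kernel $\psi(-\tr Tb)$, a
distribution on $X$. By \eqref{cell},
\begin{equation}\label{hat}
\widehat{\Phi_\varphi}(T)=\epsilon\,O_T(\varphi).
\end{equation}
For $\Phi,\Phi'\in\Ind(0)$ the product $\Phi\overline{\Phi'}$ transforms by
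the modulus character of $P$. Its integral over $K$ is thus a constant
times its integral over the $wn(b)$, and Plancherel's formula gives
\begin{equation}\label{planch}
\int_K\Phi\,\overline{\Phi'}\,d\kappa
=c_0\int_X\widehat\Phi\;\overline{\widehat{\Phi'}}\,dT,\qquad c_0>0 .
\end{equation}

The following lemma is known; the continuation is due to Karel
\cite{Karel} and Wallach \cite{Wallach}. The range we need has a short
proof.

\begin{lemma}\label{coeff}
For $T\in X'$ the integral \eqref{whit} continues holomorphically to
$\re s>-1$. If $\Phi_v=\Phi_\varphi$ and $(h,g_v)\in R(k)$, its value at
$s=0$ is $\epsilon\,O_T(\omega(h,g_v)\varphi)$.
\end{lemma}

\begin{proof}
Put $\Psi_s=r(g_v)\Phi_{v,s}$. The distribution $\widehat{\Psi_s}$ is
holomorphic in $s$ for $\re s>-1$, and for large $\re s$ it is the function
\eqref{whit}. By \eqref{equiv} and \eqref{hat}, it suffices to show that on
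$X'$ it is a continuous function whose values are holomorphic in $s$. A
change of variables gives
\begin{equation}\label{cov}
(r(m(a))\Psi_s)^\wedge(T)=|\det a|^{2-2s}\,\widehat{\Psi_s}({}^taTa),
\end{equation}
and $a\mapsto{}^taTa$ is a submersion for $T\in X'$.

If $k$ is non-archimedean, it follows that $\widehat{\Psi_s}$ is constant
on a neighbourhood of $T$ independent of $s$, and we are done. If $k$ is
archimedean, differentiate \eqref{cov} in $a$. We find that on $X'$ each
derivative of $\widehat{\Psi_s}$ is a combination of transforms of right
derivatives of $\Psi_s$, with coefficients smooth in $T$ and polynomial in
$s$. These right derivatives lie in $\Ind(s)$, and the Fourier transforms
of bounded functions all lie in one Sobolev space of negative order. By
Sobolev's lemma, $\widehat{\Psi_s}$ is smooth on $X'$, and is bounded in
$C^\infty(X')$ for $s$ in a compact set. So $\widehat{\Psi_s}(T)$ is a
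limit, locally uniform in $s$, of values of $\widehat{\Psi_s}$ on test
functions, and is holomorphic.
\end{proof}

\section{Theta integrals of good functions}

\begin{proof}[Proof of Theorem \ref{sw}]
In both parts we may assume that $g$ belongs to a pair $(h,g)$ in the
restricted product of the groups $R(F_v)$, since left multiplication by
$G(F)$ adjusts the signs of $\nu(g)$ at the real places.

We first reduce to the case where \emph{$\varphi_u$ is regular and $(h,g)$
has trivial finite part}. By \eqref{equiv} the finite part of $(h,g)$ can
be absorbed into $\varphi$, and $\varphi_u$ remains good. Now $G_1(F)$ is
dense in $G_1(F_u)$, and stabilisers in $G_1(F_u)$ are open. So by
linearity we may assume that $\omega(\gamma)\varphi_u$ is regular for some
$\gamma\in G_1(F)$. Replace $g$ by $\gamma g$, which changes neither $\cE$
nor $\theta$, and absorb the finite part again.

The Fourier expansion
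$\cE(g,\Phi_\varphi)=\sum_{T\in X(F)}\cE_T(g,\Phi_\varphi)$ converges
absolutely, because $\cE$ is smooth. Put $\varphi'=\omega(h,g)\varphi$.

Let $T$ be singular. It lies outside the compact set
$Q(\operatorname{supp}\varphi_u)$, so for a large lattice
$U\subset X(F_u)$ we have
$$\int_U\psi(-\tr Tb)\,\omega(n(b))\varphi_u\,db=0 .$$
On the other hand $g_u=1$, so applying $\omega(n(b))$ to $\varphi_u$
multiplies $\cE_T(g,\Phi_\varphi)$ by $\psi(\tr Tb)$. Hence
$\cE_T(g,\Phi_\varphi)=0$.

Let $T$ be non-singular. The product in (A) converges absolutely for
$\re s>-\frac14$, so Lemma~\ref{coeff} gives
$$\cE_T(g,\Phi_\varphi)=\prod_v\epsilon_v\,O_T(\varphi'_v).$$
By \eqref{rep} this vanishes unless $V_v\simeq V_T\otimes F_v$ for all $v$.
In that event the $D_v$ are the completions of the quaternion algebra over
$F$ whose norm form is similar to $V_T$. This proves (i).

In case (ii) we have $\prod\epsilon_v=1$, and by the Hasse--Minkowski
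theorem $T\in Q(V(F)^3)$ as soon as this holds at every place. The product
is then an integral over $H_1(\A)$, and $H_1(F)$ is simply transitive on
the rational points of $Q^{-1}(T)$. Therefore
\begin{equation}\label{termwise}
\cE_T(g,\Phi_\varphi)=\int_{H_1(F)\backslash H_1(\A)}
\sum_{\substack{x\in V(F)^3\\Q(x)=T}}\varphi'(h_1^{-1}x)\,dh_1 .
\end{equation}
This holds for all $T$, both sides being zero when $T$ is singular or is
not represented. Summing over $T$ gives the formula in (ii), provided that
the sum can be taken inside the integral. If $\varphi'\geq0$ it can, by
monotone convergence.

In general write $g=n(b)d(\nu)m(a)\kappa$ at the archimedean places, with
$\kappa\in K_\infty$, and put $p=d(\nu)m(a/2)$ and
$\varphi^+=\varphi_\infty^0\otimes|\varphi_f|$. The function $\varphi^+$ is
regular at $u$. The $\omega(\kappa)\varphi_\infty$ are multiples of
$\varphi^0_\infty$ by polynomials of bounded degree and bounded
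coefficients, so they are $O(\varphi_\infty^0(x/2))$. Thus
$|\varphi'|\leq C\,\omega(h,p)\varphi^+$ with $C$ independent of $(h,g)$.
By the positive case,
$$\int_{H_1(F)\backslash H_1(\A)}\sum_{x\in V(F)^3}
|\varphi'(h_1^{-1}x)|\,dh_1\leq C\,\cE(p,\Phi_{\varphi^+})\ll\|g\|^A,$$
since automorphic forms have moderate growth. This justifies the exchange
and proves the estimate.
\end{proof}

\begin{proof}[Proof of Lemma \ref{average}]
We work over $k=F_u$ and drop the index $u$. Take a non-zero regular
function $\varphi'$ with $0\leq\varphi'\leq\varphi^0$, and put
$\varphi''=\int_K\omega(\kappa)\varphi'\,d\kappa$. The integral is a finite
sum, so $\varphi''$ is good. As $\Phi_{\varphi^0}=1$ on $K$, formulas
\eqref{hat} and \eqref{planch} give
$$\varphi''(0)=\int_K\Phi_{\varphi'}\overline{\Phi_{\varphi^0}}\,d\kappa
=c_0\int_XO_T(\varphi')O_T(\varphi^0)\,dT>0 .$$
Rescale so that $\varphi''(0)=1$. If
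$\varphi''=\sum c_i\,\omega(h_i,1)\varphi^0$, then evaluation at $0$ gives
$\sum c_i=1$. So it remains to see that \emph{the $H_1$-translates of
$\varphi^0$ span $\cS(V^3)^K$}. This is a case of Howe's lemma on spherical
vectors (\cite{Howe}, \cite[Chapter 5]{MVW}), and is proved as follows.

Write $x\in V^3$ as $\mat{x_1}{x_2}{x_3}{x_4}$ with $x_i\in k^3$. Pass to
the usual second model of $\omega$ by the partial Fourier transform
$$\widetilde\varphi(z)=\int\varphi(x)\,
\psi(\eta_1\cdot x_4-\eta_2\cdot x_3)\,dx_3\,dx_4,$$
where $z=(z_1,z_2)$ and $z_i=(x_i,\eta_i)\in k^6$. We regard $z$ as a
linear map $k^2\to k^6$. In this model $G_1$ acts through its linear action
on $k^6$, and $\varphi^0$ becomes the characteristic function of
$\{z\mid z(\cO^2)\subset\Lambda\}$, where $\Lambda=\cO^6$. The elements
$x\mapsto\diag(1,\det a^{-1})xa$ of $H_1$, for $a\in GL_2(k)$, act by
linear substitutions in $k^2$, up to scalars. The elements
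$x\mapsto\mat10t1x$ act by multiplication by
$\psi(\pm t\langle z_1,z_2\rangle)$. So the span of the translates of
$\varphi^0$ contains the functions
$$\chi_{M,t}(z)=\begin{cases}\psi(t\langle z_1,z_2\rangle)
&\text{if }z(M)\subset\Lambda,\\0&\text{otherwise,}\end{cases}$$
for all lattices $M\subset k^2$ and all $t\in k$. They are $K$-invariant
and have no common zero. They span an algebra, because
$\chi_{M,t}\,\chi_{M',t'}=\chi_{M+M',t+t'}$.

They also separate $K$-orbits. Indeed, if they agree at $z$ and $z'$, then
$z^{-1}(\Lambda)=z'^{-1}(\Lambda)$ and
$\langle z_1,z_2\rangle=\langle z'_1,z'_2\rangle$. The maps $z$ and $z'$
have the same kernel, namely the largest subspace in $z^{-1}(\Lambda)$. So
$z(e)\mapsto z'(e)$ is an isometry between the direct summands
$z(k^2)\cap\Lambda$ and $z'(k^2)\cap\Lambda$ of $\Lambda$. It extends to an
element of $K$, by Witt's theorem for unimodular symplectic lattices.

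An algebra of locally constant functions of compact support contains the
characteristic functions of the non-zero level sets of its members, and of
their finite unions, intersections and differences. In our case these sets
cover the space and separate $K$-orbits. By compactness every $K$-stable
compact open set is among them, and this proves the assertion.
\end{proof}

\section{The local zeta integrals}

It remains to prove Lemma~\ref{zeta}. Part (i) is due to Ikeda
\cite[Lemma 2.1]{Ikeda}. Part (ii) would follow from
\cite[Proposition 3.3]{PSR} and the decomposition of $\Ind(0)$
(\cite{KR2}, \cite[\S4]{HK2}). We give direct proofs, which treat all
places and all cubic algebras together. Write $k$, $E$, $W$ for $F_v$,
$E\otimes F_v$, $W_v$, and put $|t|_E=|N_{E/k}t|$. By (C) and the
asymptotics of Whittaker functions on $GL_2$ \cite{JL},
\begin{equation}\label{gauge}
|W(\diag(t,1)g)|\leq|t|_E^{1/2-\lambda}\phi(t)\qquad(t\in E^\times)
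\end{equation}
for $g$ in any given compact set, with $\phi$ bounded and rapidly
decreasing on $E$.

\begin{proof}[Proof of Lemma \ref{zeta}]
(i) As $k^\times SL_2(E)$ has finite index in $\G(k)$, it is enough, after
translating the data, to bound the integral over $N_0\backslash SL_2(E)$.
Use the coordinates $g=\mat1x01\diag(t,t^{-1})\kappa$, with $x\in k$,
$t\in E^\times$ and $\kappa$ in a maximal compact subgroup. The measure is
$|t|_E^{-2}dx\,d^\times t\,d\kappa$.

Let $y_1,y_2$ be a basis of the elements of trace zero in $E$. Up to a
constant, $\xi_0\delta g\kappa^{-1}$ is
$$(t,xt^{-1})\wedge(0,y_1t^{-1})\wedge(0,y_2t^{-1}).$$
In $\bigwedge^3E$, the product $e\wedge y_1t^{-1}\wedge y_2t^{-1}$ is a
fixed non-zero multiple of $\tr(et)/N_{E/k}t$, for all $e\in E$. The
components of the vector above in $E\otimes\bigwedge^2E$ and in
$\bigwedge^3E$ thus have sizes $\|t\|^2/|t|_E$ and $|x|/|t|_E$. By
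\eqref{plucker}, for $\sigma=\re s>-\frac12$,
\begin{align*}
\int_k|\Phi_s(\delta g)|\,dx
&\ll|t|_E^{2\sigma+2}\int_k\max(\|t\|^2,|x|)^{-2\sigma-2}\,dx\\
&\ll|t|_E^{2\sigma+2}\,\|t\|^{-4\sigma-2}\ll|t|_E^{(2\sigma+4)/3},
\end{align*}
the last step because $|t|_E\ll\|t\|^3$. With \eqref{gauge}, the zeta
integral is dominated by a constant times
$$\sup_K|\Phi|\cdot\int_{E^\times}|t|_E^{(2\sigma+1)/3-2\lambda}\,
\phi(t^2)\,d^\times t .$$
This converges, locally uniformly, for $\sigma>3\lambda-\frac12$. The bound
also shows that $Z_v(0,W,\cdot)$ is a continuous linear form on the space
of continuous sections at $s=0$, with the norm $\sup_K|\Phi|$.

(ii) Take $W$ with $W(1)\neq0$. We first check that this linear form is not
zero. For $a\in k^\times$ we have
$\Phi(\delta\diag(a,1)g)=|a|\,\Phi(\delta g)$, and $\diag(a,1)$ acts on
$N_0$ with modulus $|a|^2$. So
$$Z_v(0,W,\Phi)=\int_{B_0\backslash\G}\Phi(\delta g)W^*(g)\,dg,\quad
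W^*(g)=\int_{k^\times}W(\diag(a,1)g)\,\frac{d^\times a}{|a|} .$$
By \eqref{gauge} the last integral converges absolutely and is continuous
in $g$. The function $x\mapsto W^*\bigl(\mat1x01\bigr)$ on $k$ is the
Fourier transform, at $3x$, of a non-zero integrable function. Hence
$W^*\neq0$, and a suitable section of small support in the open orbit has
$Z_v(0,W,\Phi)\neq0$.

Next we show that the sections $\Phi_\varphi$ and $r(d(-1))\Phi_\varphi$,
for all $D$ over $k$ and all $\varphi$, span a dense subspace. The closure
of their span does not change if at an archimedean place we allow all
Schwartz functions, and it is $K$-stable. If it were proper, the
Peter--Weyl theorem would give a non-zero $K$-finite $\Phi'\in\Ind(0)$
orthogonal to it. Since $r(d(-1))\Phi(wn(b))=\Phi(wn(-b))$, formulas
\eqref{hat} and \eqref{planch} would give
$$\int_XO_{\pm T}(\varphi)\,\overline{\widehat{\Phi'}(T)}\,dT=0$$
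for both signs and all $D$ and $\varphi$. Replacing $\varphi$ by
$\omega(n(b))\varphi$ shows that the integrand has Fourier transform zero.
So $\widehat{\Phi'}$ vanishes almost everywhere on each set
$\pm Q(V^3)\cap X'$. These sets cover $X'$, by \eqref{rep} and because
$k^\times=\pm\Nr(D^\times)$ for every $D$. As $\widehat{\Phi'}$ is square
integrable, it is zero. Then $\Phi'=0$, a contradiction.

Thus $Z_v(0,W,\cdot)$ is non-zero on some $\Phi_\varphi$ or some
$r(d(-1))\Phi_\varphi$. In the second case replace $W$ by its translate
under $d(-1)=\diag(1,-1)\in\G(k)$.
\end{proof}

\end{document}
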